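\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title[Uniqueness of singular solutions to $k$-Hessian equations]{Uniqueness of singular solutions to $k$-Hessian equations with fast-growing nonlinearities: the threshold $d=4k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of $k$-Hessian equations in the unit ball of $\mathbb R^d$, $d>2k$. The nonlinearity $F$ is positive, increasing, and subject only to the growth condition $uF'(u)/F(u)\to\infty$. We prove that for $d\ge 4k$ the singular solution is unique and is the limit of the regular solutions. The threshold is sharp: in every dimension $2k<d<4k$ there is an analytic $F$, comparable to an exponential, with a continuum of singular solutions. For the Laplacian in dimension three there is also a convex counterexample. Under one further condition on $F'$ we obtain uniqueness in all dimensions, together with an asymptotic formula. Finally, the bifurcation curve oscillates for every such $F$ if $d<2k+8$, and is monotone for every log-convex $F$ if $d\ge 2k+8$.
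\end{abstract}

\maketitle

{\footnotesize
\noindent{\bf Keywords:} $k$-Hessian equation; Gelfand problem; singular solution; uniqueness; bifurcation diagram.

\noindent{\bf 2020 MSC:} 34B15, 34C23, 35A24, 35J62, 35J92.\par}

\section{Introduction}

Let $B$ be the unit ball of $\mathbb R^d$ and let $S_k(D^2w)$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2w$. The subject of this paper is the problem
\begin{equation}\label{hess}
S_k(D^2w)=\lambda F(-w),\quad w<0\quad\text{in } B,\qquad w=0\quad\text{on }\partial B,
\end{equation}
where $d>2k$, $\lambda>0$, and $F$ grows faster than every power. We determine the dimensions in which this growth alone forces \eqref{hess} to have exactly one radial singular solution.

\subsection{Gelfand problems and their singular solutions}
For $k=1$ and $F=e^u$, the bifurcation diagram was found by Gelfand \cite{Ge} and by Joseph and Lundgren \cite{JL}. As the maximum of the solution tends to infinity, the parameter converges to the value $\lambda^*$ that carries the singular solution. It oscillates around $\lambda^*$ for $3\le d\le 9$ and is monotone for $d\ge10$. Jacobsen and Schmitt \cite{JS} extended this description to the $k$-Hessian, where the dividing dimension is $2k+8$.

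For the Laplacian with a general supercritical $F$, Lin \cite{Li} obtained singular solutions as limits of regular ones. The cases $\exp(u^m)$ and iterated exponentials were studied in \cite{KW,GG}. The most general uniqueness theorem known to us is due to Miyamoto and Naito \cite{MN23}, following \cite{Mi}. It states that if $F\in C^2$ and the limit
\begin{equation}\label{qF}
q_F=\lim_{u\to\infty}\frac{F'(u)^2}{F(u)F''(u)}
\end{equation}
exists and is less than $(d+2)/4$, then the singular solution is unique and the regular solutions converge to it. The subsequent classification of diagrams in \cite{MN24,Ku,KM} also assumes that \eqref{qF} exists.

For the $k$-Hessian, do \'O, Shamarova and da Silva \cite{DSS} constructed a singular solution and found its asymptotics. They assume that $f=\ln F$ is of class $C^4$ and impose several conditions on the first four derivatives of $g=f^{-1}$. They do not address uniqueness. They pose as open problems the convergence of the parameter, the convergence of the regular solutions, and a criterion for regular and singular solutions not to intersect.

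\subsection{Setting: the operator and the nonlinearity}
As in \cite{JS,DSS}, we consider
\begin{equation}\label{P}\tag{$P_\lambda$}
L(u)+\lambda F(u)=0,\quad u>0\quad\text{in }(0,1),\qquad u(1)=0,
\end{equation}
where $L(u)=r^{-\gamma}(r^\alpha|u'|^\beta u')'$. Throughout the paper,
\[
k:=\beta+1\ge1,\qquad \delta:=\alpha-k>0,\qquad \theta:=\gamma+1-\delta>0,\qquad \nu:=\theta/\delta .
\]
The number $k$ need not be an integer. For increasing radial $w$, the substitution $u=-w$ turns \eqref{hess} into \eqref{P}, once the factor $\frac1d\binom dk$ is absorbed into $\lambda$. The main examples are the following.
\begin{center}
\begin{tabular}{lcccccc}
\hline
 & $\alpha$ & $\beta$ & $\gamma$ & $\delta$ & $\theta$ & $\nu\le1$ means\\
\hline
$k$-Hessian & $d-k$ & $k-1$ & $d-1$ & $d-2k$ & $2k$ & $d\ge4k$\\
$m$-Laplacian, $m\ge2$ & $d-1$ & $m-2$ & $d-1$ & $d-m$ & $m$ & $d\ge2m$\\
\hline
\end{tabular}
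\end{center}
Our basic assumption on the nonlinearity is
\begin{itemize}
\item[(F)] $F\in C^1([0,\infty))$, $F>0$, $F'>0$, and $uF'(u)/F(u)\to\infty$ as $u\to\infty$.
\end{itemize}

A solution is a pair $(\lambda,u)$ such that $u$ and $r^\alpha|u'|^\beta u'$ belong to $C^1((0,1])$ and \eqref{P} holds. It is \emph{regular} if $u$ is bounded, and \emph{singular} if $u(r)\to\infty$ as $r\to0$. For each $\rho>0$ there is exactly one regular solution $(\lambda(\rho),u_\rho)$ with $u_\rho(0+)=\rho$, and it depends continuously on $\rho$. This standard fact follows from the contraction principle; see \cite[Section 3]{DSS}. Convergence of solutions means convergence of $\lambda$ together with convergence of $u$ in $C^2_{\rm loc}((0,1])$.

\subsection{Main results and comparison with earlier work}
The first two theorems are the main results.

\begin{thm}\label{T1}
Assume {\rm(F)}.
\begin{itemize}
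\item[(a)] Every sequence $\rho_j\to\infty$ has a subsequence along which $(\lambda(\rho_j),u_{\rho_j})$ converges to a singular solution. Every singular solution satisfies
\[
u^*(r)=(1+o(1))\,\Phi^{-1}(r^{-\theta})\quad\text{as } r\to0,\qquad\text{where }\Phi(u)=F(u)/u^k .
\]
\item[(b)] Let $\nu\le1$ $(d\ge4k)$. Then there is exactly one singular solution $(\lambda^*,u^*)$, and $(\lambda(\rho),u_\rho)\to(\lambda^*,u^*)$ as $\rho\to\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $\nu>1$ $(2k<d<4k)$. There are a real-analytic $F$ satisfying {\rm(F)}, with $e^{-cu}F(u)$ periodic for some $c>0$, and a nondegenerate interval $I$ with the following property. For every $\lambda\in I$, problem \eqref{P} has a singular solution, and $\lambda(\rho)=\lambda$ for arbitrarily large $\rho$.

For the Laplacian in dimension $3$, the same property holds for a smooth convex $F$ satisfying {\rm(F)}.
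\end{thm}

Thus uniqueness of the singular solution holds for all $F$ satisfying (F) if and only if $d\ge4k$, and the same is true of the convergence of $\lambda(\rho)$. The existence statement in Theorem \ref{T1}(a) is essentially known \cite{Li}, \cite[Section 3]{DSS}. Theorems \ref{T1}(b) and \ref{T2} appear to be new even for the Laplacian. In that case they show that the limit \eqref{qF} can be dispensed with when $d\ge4$, and cannot when $d=3$. For instance, Theorem \ref{T1} applies to $\exp(u+\frac12\sin u)$, which is covered by neither \cite{MN23} nor \cite{DSS}. Unlike \cite{MN23}, we do not treat the whole supercritical range of power growth; Remark \ref{power} covers large exponents.

One more condition restores uniqueness in low dimensions. Put
\[
\cF(u)=\int_u^\infty F(s)^{-1/k}\,ds,\qquad \omega(u)=\frac{d}{du}\big(F(u)^{1/k}\cF(u)\big).
\]

\begin{thm}\label{T3}
Assume {\rm(F)} and $\omega(u)\to0$ as $u\to\infty$. Then the conclusion of Theorem {\rm\ref{T1}(b)} holds for every $\nu>0$, and as $r\to0$,
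\begin{equation}\label{asym}
\cF(u^*(r))^k=\frac{k^k\lambda^*r^\theta}{\theta^k\delta}\,(1+R(r)),\qquad R(r)=O\Big(\sup_{v\ge u^*(r)}|\omega(v)|\Big).
\end{equation}
Suppose also that $\omega\big(u+sF(u)/F'(u)\big)/\omega(u)\to1$ as $u\to\infty$, locally uniformly in $s$. Then $R(r)=(\nu+o(1))\,\omega(u^*(r))$.
\end{thm}

The hypotheses of \cite[Theorem 1.1]{DSS} imply (F) and $\omega\to0$; see Remark \ref{compare}. So the solution constructed there is the only singular solution, and the two convergence problems posed there have positive answers. The last assertion of Theorem \ref{T3} identifies the term of order $g''$, which is the size of the remainder in \cite{DSS}. For $k=1$, uniqueness and the leading term in \eqref{asym} are essentially those of \cite{MN23}, and a second-order term was computed in the borderline Joseph--Lundgren case in \cite{Ku}.

We also describe the bifurcation diagram. The function $U_\rho(r)=u_\rho(\lambda(\rho)^{-1/\theta}r)$ solves $L(U)+F(U)=0$ up to its first zero.

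\begin{thm}\label{T4}
Assume {\rm(F)}.
\begin{itemize}
\item[(a)] Let $k<4\nu$ $(d<2k+8)$, and let $(\lambda^*,u^*)$ be any singular solution obtained as a limit in Theorem {\rm\ref{T1}(a)}. Then $\lambda(\rho)-\lambda^*$ changes sign infinitely often as $\rho\to\infty$. In particular, there are infinitely many regular solutions for $\lambda=\lambda^*$.
\item[(b)] Let $k\ge4\nu$ $(d\ge2k+8)$, $F\in C^2$ and $(\ln F)''\ge0$. Then $\lambda(\rho)$ and $U_\rho$ are strictly increasing in $\rho$. The $U_\rho$ converge to a singular solution, which none of them intersects.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem 1.2]{DSS} with all assumptions on $F$ other than (F) removed. For analytic supercritical nonlinearities and the Laplacian, compare the result of Figalli and Zhang \cite{FZ} on bifurcation or turning points. Part (b) answers the third problem of \cite{DSS} for log-convex $F$, in a range that is optimal by (a). In \cite{DSS}, non-intersection is proved for $F=e^u$ and $d\ge2k+8k^2$. For the Laplacian with $d=10$, Kumagai and Miyamoto \cite{KM} recently proved monotonicity when $f=\ln F$ satisfies $f'>0$, $f''>0$, $f'^2\ge f''$ and $2f''^2>f'f'''$. Part (b) needs only $f'>0$ and $f''\ge0$.

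\subsection{Methods}
We compare solutions at equal values of $u$, rather than at equal radii. The linearized equation then contains no derivative of $F$. Its only variable coefficient is a ratio $y$, which is one of the classical homology variables of the Emden--Fowler theory. The growth of $F$ enters through a one-sided bound on $y'$.

The threshold is suggested by a staircase nonlinearity with steps of unit length and very large jumps. Across one step, the normalized slope of a solution is transformed approximately by $s\mapsto\nu(1-s)$. This map is expanding exactly when $\nu>1$, and Section \ref{S4} turns this observation into a counterexample. For $\nu\le1$, the key estimate is Proposition \ref{key}. It provides an invariant region for the linearized flow that works for all nonlinearities at once, including at the endpoint $\nu=1$.

The function $\cF$ and the reduction to a limit system in Theorem \ref{T3} follow \cite{Mi,MN23,DSS}. The proof of Theorem \ref{T4}(a) combines the test functions of Cabr\'e, Capella and Sanch\'on \cite{CC,CCS} with the intersection-number argument used in \cite{Mi,DSS}.

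\subsection{Organization of the paper}
Sections \ref{S2} and \ref{S3} prove parts (a) and (b) of Theorem \ref{T1}. Sections \ref{S4}, \ref{S5} and \ref{S6} prove Theorems \ref{T2}, \ref{T3} and \ref{T4}, respectively.

\section{Singular solutions to Problem \eqref{P}}\label{S2}

Assumption (F) is in force from now on.

\subsection{An equivalent first-order system}
Put $n=1+\nu$. Given a solution, define $t$ by $e^{\nu t}=\lambda\delta^{-k-1}r^\theta$, and set $p=-du/dt$. From here on, primes on quantities evaluated along a solution denote $d/dt$, while $F'$ keeps its meaning.

The equation becomes $(e^t|p|^{k-1}p)'=e^{nt}F(u)$. If $p\le0$ at some time, then $p\le-ce^{-t/k}$ near $t=-\infty$, which contradicts $u>0$. Hence
\begin{equation}\label{sys}
u'=-p,\qquad (e^tp^k)'=e^{nt}F(u),\qquad p>0 .
\end{equation}

An \emph{orbit} is a solution of \eqref{sys}, followed forward until $u=0$. This happens in finite time, since $F(u)$ stays between two positive constants. An orbit is \emph{complete} if it is defined near $t=-\infty$, and its \emph{height} is then $u(-\infty)\in(0,\infty]$. Solutions of \eqref{P} correspond bijectively to complete orbits.

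We write $(t(v),p(v))$ for the \emph{state} of an orbit at the \emph{level} $u=v$. In particular $\lambda=\delta^{k+1}e^{\nu t(0)}$. Define
\[
y=\frac{e^{\nu t}F(u)}{p^k},\qquad x=\frac{pF'(u)}{F(u)},\qquad q=\frac pu .
\]
Then
\begin{equation}\label{py}
kp'=(y-1)p,\qquad y'=y(n-y-x).
\end{equation}
With $u$ as the independent variable,
\begin{equation}\label{level}
\frac{dt}{du}=-\frac1p,\qquad k\frac{dp}{du}=1-y .
\end{equation}
So the state at one level determines the orbit, and the state at any lower level is a smooth function of it.

On a complete orbit, $e^tp^k\ge\int_{-\infty}^te^{n\tau}F(u)\,d\tau\ge e^{nt}F(u(t))/n$, that is, $y\le n$. If the height is finite, then $p$ is integrable at $-\infty$, so the first inequality is an equality. In that case $(x,y)\to(0,n)$ as $t\to-\infty$.

\subsection{A priori estimates}
Let $M=n+k(n+1)^2$.

\begin{lem}\label{upper}
Let $v_0>0$, and let $\ell\in C^1([v_0,\infty))$ be positive, with $F'/F\ge1/\ell$ and $d\ell/du\le1/(2M)$. Then the pair of inequalities
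\begin{equation}\label{tri}
y\le n,\qquad y+kp/\ell(u)\le M
\end{equation}
is preserved forward along every orbit as long as $u\ge v_0$. On a complete orbit, \eqref{tri} holds whenever $u\ge v_0$.
\end{lem}

\begin{proof}
The first inequality is preserved because $y'\le y(n-y)$. Put $X=p/\ell(u)$, so that $x\ge X$. By \eqref{py},
\[
(y+kX)'\le y(n-y)-X+kX^2/(2M).
\]
If $y\le n$ and $y+kX=M$, then $(n+1)^2\le X\le M/k$. The right-hand side is then at most $n^2/4-X/2<0$. This proves the first assertion.

On a complete orbit we cannot have $X>n+1$ for all sufficiently negative $t$. Indeed, this would give $y'\le-y$ there, contradicting $y\le n$. So \eqref{tri} holds at arbitrarily negative times, and the second assertion follows.
\end{proof}

For large $v$, apply the lemma with $v_0=v$ and $\ell=u/P(v)$, where $P(v)=\inf_{u\ge v}uF'(u)/F(u)$. Every complete orbit of height greater than $v$ then satisfies
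\begin{equation}\label{small}
p(v)\le\eps(v)\,v,\qquad\text{where }\ \eps(v):=\frac{M}{kP(v)}\to0\quad\text{as } v\to\infty .
\end{equation}

\begin{lem}\label{lower}
If an orbit passes through the levels $v_1>v$, then
\[
v_1-v\le kp(v_1)+\frac k\nu\Big(\frac{e^{\nu t(v)}F(v_1)}{n}\Big)^{1/k}.
\]
\end{lem}

\begin{proof}
For $t\ge t(v_1)$, integrating \eqref{sys} and using $k\ge1$ gives
\[
p\le p(v_1)e^{-(t-t(v_1))/k}+(e^{\nu t}F(v_1)/n)^{1/k}.
\]
Integrate this from $t(v_1)$ to $t(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(a)}
Fix $\eta\in(0,1)$. Let $v$ be large, and consider a complete orbit of height greater than $(1+\eta)v$. From $y\le n$, \eqref{small}, and Lemma \ref{lower} with $v_1=(1+\eta)v$, we obtain
\begin{equation}\label{two}
\frac{c_\eta}{\Phi((1+\eta)v)}\le e^{\nu t(v)}\le\frac{n\,\eps(v)^k}{\Phi(v)},\qquad \frac{e^{\nu t(v)}F(v)}n\le p(v)^k\le(\eps(v)v)^k,
\end{equation}
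with $c_\eta>0$. Hence the states of these orbits at level $v$ lie in a compact subset of $\mathbb R\times(0,\infty)$.

Given $\rho_j\to\infty$, a diagonal argument gives a subsequence whose states converge at every level. The limit is an orbit that passes through all levels. It is complete, because $t(v)\to-\infty$ by \eqref{two}. It is therefore a singular solution, and continuous dependence for \eqref{sys} gives the asserted convergence.

By (F), the function $\Phi$ is eventually increasing, and $\Phi(av)/\Phi(v)\to\infty$ for every $a>1$. So for a singular solution, with $v=u^*(r)$ large, \eqref{two} yields
\[
\Phi((1-\eta)v)\le r^{-\theta}\le\Phi((1+2\eta)v).
\]
Since $\eta$ is arbitrary, the asymptotic formula follows. \qed

\section{Uniqueness of the singular solution. Case $\nu\le1$ ($d\ge4k$)}\label{S3}

\subsection{The linearized system}
Consider a $C^1$ family of orbits with parameter $a$. Put $z=p\,\partial_at$ and $\zeta=-k\,\partial_ap$, where the derivatives are taken at a fixed level. Differentiating \eqref{level} in $a$ and returning to the variable $t$, we find
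\begin{equation}\label{lin}
kz'=(y-1)z+\zeta,\qquad \zeta'=-y(\zeta+\nu z).
\end{equation}
Fix the constants
\[
A=2(k+1),\qquad K=4k(12A+3k),\qquad P=7A(K+M).
\]

\begin{pro}\label{key}
Let $\nu\le1$. Suppose that an orbit satisfies $u>0$, $y\le n$, $x\ge Pq$ and $q\le M/(kP)$ on $[t_0,t_1]$. Then every solution of \eqref{lin} satisfies
\[
\frac{|z|+|\zeta|}{u}\Big|_{t_1}\le50\,\frac{|z|+|\zeta|}{u}\Big|_{t_0}.
\]
\end{pro}

\begin{proof}
\textit{Step 1. Weighted variables.} Put
\[
h=u-kp,\qquad H=u-2kp,\qquad \phi=u-Ap .
\]
Since $Aq\le1/2$, we have $u/2\le\phi\le H\le h\le u$. By \eqref{py},
\[
h'=-yp,\qquad H'=p-2yp,\qquad k\phi'=(A-k)p-Ayp,\qquad kq'=q(y-1+kq).
\]
As $y\le n\le2$, we have $|q'|\le2q$ and $yu/h\le4$. Define
\[
Z=\frac z\phi,\qquad Y=\frac\zeta H,\qquad G=\frac{\zeta+yuZ}{h}.
\]
Using \eqref{lin} and the identity $H-2p=\phi$, we get
\begin{equation}\label{ZY}
kZ'=\frac h\phi\,(G-Z),\qquad HY'=-pY-y\phi\,(Y+\nu Z).
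\end{equation}
Next we differentiate $hG=\zeta+yuZ$, using $(yu)'=yu(n-y-x-q)$. This gives
\[
\frac h{yu}\,G'=-\big(1-(k+1)q\big)G+(1+\nu Aq-x-q)Z+\frac h{k\phi}(G-Z),
\]
which we rewrite as
\[
\frac h{yu}\,G'=\mu\,(G-Z)-\big(x-(k+\nu A)q\big)Z,\qquad \mu=\frac h{k\phi}-1+(k+1)q .
\]
Since $k\ge1$ and $h/\phi\le1+2Aq$, we have $\mu\le3Aq$. Also $x-(k+\nu A)q\ge Pq/2$. Therefore
\begin{equation}\label{G}
G'\le\frac{yu}h\,q\,\Big(3AG-\frac P2Z\Big)\qquad\text{whenever } G\ge Z\ge0 .
\end{equation}
Finally, $H/h\le1-kq$, so
\begin{equation}\label{zero}
|G|+kq<1\qquad\text{whenever } Z=0\text{ and }|Y|<1 .
\end{equation}

\textit{Step 2. An invariant region.} Where $Z\ne0$, put
\[
\Gamma=G\,\operatorname{sgn}Z+q\,(k-K|Z|)_+ .
\]
We claim that the conditions
\begin{equation}\label{inv}
|Z|<1,\qquad |Y|<1,\qquad \Gamma<1\ \text{ if } Z\neq0
\end{equation}
persist forward in time. By \eqref{zero}, they hold on a relatively open set of times. Suppose that they hold on $[t_0,T)$, with $t_0<T\le t_1$. We show that they hold at $T$.

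Before $T$, we have $G<1$ wherever $Z>0$. There, \eqref{ZY} gives
\[
(1-Z)'\ge-\frac h{k\phi}\,(1-Z).
\]
Since $\nu\le1$, we have $|\nu Z|\le1$, and \eqref{ZY} also gives
\[
(1-Y)'\ge-\frac{p+y\phi}{H}\,(1-Y).
\]
Gronwall's inequality and the symmetry $(z,\zeta)\mapsto(-z,-\zeta)$ show that $|Z(T)|<1$ and $|Y(T)|<1$. By the same symmetry, it remains to exclude the case $Z(T)>0$, $\Gamma(T)=1$.

Suppose first that $Z(T)\ge k/K$. Then $G(T)=1>Z(T)$, and $G<1$ just before $T$, so $G'(T)\ge0$. But \eqref{G} gives $G'(T)<0$, because $Pk/(2K)>3A$.

Suppose now that $0<Z(T)<k/K$. Then $\Gamma=G+q(k-KZ)$ near $T$, and $\Gamma'(T)\ge0$. At time $T$ we have $1/2\le G\le1$ and $Z\le1/4$. Hence $Z'\ge1/(4k)$ by \eqref{ZY}. Using \eqref{G}, we obtain
\[
\Gamma'(T)\le12Aq+2kq-\frac{Kq}{4k}=-kq<0 .
\]
Both cases are impossible, and the claim follows.

\textit{Step 3. Conclusion.} If $|z|+|\zeta|\le u/25$ at $t_0$, then $|Z|,|Y|\le2/25$ and $|G|\le2/5$ there. As $kq\le1/2$, the conditions \eqref{inv} hold at $t_0$. They therefore hold at $t_1$, where they give $|z|+|\zeta|\le2u$. The proposition follows by linearity.
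\end{proof}

\subsection{Proof of Theorem \ref{T1}(b)}
Choose $v_0>0$ such that $uF'(u)/F(u)\ge P$ for $u\ge v_0$. Let $v>v_0$ be so large that $P\eps(v)\le1$. Let $D_v$ be the set of states at level $v$ with $y\le n$ and $p\le\eps(v)v$. By \eqref{small}, it contains the state of every complete orbit of height greater than $v$.

Any two points of $D_v$ can be joined within $D_v$ as follows. First lower $p$ at fixed $t$ until $y=n$. Then follow the curve $y=n$, on which $\nu p\,dt=k\,dp$. Finally raise $p$ at fixed $t$. Along this path,
\[
\int\big(p\,|dt|+k\,|dp|\big)\le(3k+k/\nu)\,\eps(v)\,v .
\]

Every point of $D_v$ satisfies \eqref{tri} with $\ell=u/P$. By Lemma \ref{upper}, the orbits starting on the path satisfy the hypotheses of Proposition \ref{key} down to level $v_0$. So the image of the path at level $v_0$ satisfies
\[
\int\big(p\,|dt|+k\,|dp|\big)\le50\,(3k+k/\nu)\,\eps(v)\,v_0 .
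\]
On this image $y\le n$, that is, $e^{\nu t/k}\le(n/F(v_0))^{1/k}p$. Hence any two complete orbits of height greater than $v$ satisfy
\[
\big|e^{\nu t_1(v_0)/k}-e^{\nu t_2(v_0)/k}\big|+|p_1(v_0)-p_2(v_0)|\le C\eps(v),
\]
with $C$ independent of $v$.

For two singular solutions we may let $v\to\infty$. Their states at level $v_0$ agree, so the solutions coincide. The convergence of the regular solutions now follows from part (a). \qed

\begin{rem}\label{power}
Existence, uniqueness and convergence remain true for $\nu\le1$ if the limit in (F) is replaced by $\liminf uF'/F>1000MP$.

The compactness argument is unchanged, with $\eta=1/2$. For large $v$, the set $D_v$ satisfies \eqref{tri} with $\ell=u/(1000P)$. The proof of Proposition \ref{key} remains valid if $u$ and $q$ are replaced by $u-c$ and $p/(u-c)$, for a constant $c$. Apply it between the large levels $2\bar v$ and $\bar v$, with $c=0.999\,\bar v$. It shows that $(|z|+|\zeta|)/u$ drops at least tenfold each time $u$ is halved. So the length of the transported path again tends to zero as $v\to\infty$.
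\end{rem}

\section{A continuum of singular solutions. Case $\nu>1$ ($2k<d<4k$)}\label{S4}

To prove Theorem \ref{T2}, it suffices to find $F$ and $I$ such that
\begin{equation}\label{cover}
\lambda\big((j,j+1)\big)\supset I\qquad\text{for all integers } j\ge1 .
\end{equation}
Indeed, given $\lambda\in I$, choose $\rho_j\in(j,j+1)$ with $\lambda(\rho_j)=\lambda$. Theorem \ref{T1}(a) then yields a singular solution with this parameter.

\subsection{A periodic perturbation of the exponential}
For small $\eta>0$, let $F=e^f$, where $f(0)=0$ and $f'$ is a positive $1$-periodic trigonometric polynomial. By concentrating $f'$ near $1-\eta/2$, we arrange that
\[
F(1-\eta)\le1+\eta,\qquad F(1)=1/\eta .
\]
Then (F) holds and $F(u+1)=F(u)/\eta$. The translation $(t,u)\mapsto(t+\nu^{-1}\ln\eta,\,u+1)$ therefore maps orbits to orbits and preserves $p$ and $y$. Write $s=kp$.

\begin{lem}\label{step}
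Let $J\subset(0,1)$ be compact. As $\eta\to0$, uniformly over the orbits with $y\le n$ and $s\in J$ at level $1$,
\[
s(0)=\nu(1-s(1))+o(1),\qquad e^{\nu t(0)}=n\,(s(0)/k)^k+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{level}, $|ds/du|\le\nu$. So $s$ and $t$ change by $O(\eta)$ between the levels $1$ and $1-\eta$. Put $t_1=t(1-\eta)$, $p_1=p(1-\eta)$ and $t_2=t(0)$. The inequality $y\le n$ at level $1$ gives $e^{\nu t_1}=O(\eta)$. Define
\[
a(t)=p_1e^{-(t-t_1)/k},\qquad b(t)=(e^{\nu t}/n)^{1/k}.
\]
On $[t_1,t_2]$ we have $1\le F(u)\le1+\eta$. Integrating \eqref{sys}, we find there
\[
p^k=a^k+(1+O(\eta))\big(b^k-e^{-(t-t_1)}b(t_1)^k\big)=(1+O(\eta))(a^k+b^k).
\]
The quantity $(a^k+b^k)^{1/k}$ differs from $a+b$ by at most $\min(a,b)$. Since $b(t_1)\to0$, dominated convergence gives $\int_{t_1}^\infty\min(a,b)\,dt\to0$. Thus $\int_{t_1}^{t_2}p\,dt=1-\eta$ becomes
\[
1=s(1)-ka(t_2)+\frac k\nu\,b(t_2)+o(1).
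\]
It follows that $b(t_2)$ is bounded above and bounded away from zero. Hence $t_2-t_1\to\infty$ and $a(t_2)=o(1)$. Consequently $kb(t_2)=\nu(1-s(1))+o(1)$ and $p(0)=b(t_2)+o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{T2}]
Let $J=[s_-,s_+]\subset(0,1)$ be a nondegenerate interval centred at the fixed point $\nu/(1+\nu)$ of $s\mapsto\nu(1-s)$. Since $\nu>1$, we have $\nu(1-s_+)<s_-$ and $\nu(1-s_-)>s_+$.

By Lemma \ref{step} and translation invariance, the following holds for small $\eta$ and every integer $i\ge0$. A complete orbit with $s(i+1)=s_+$ has $s(i)<s_-$, and one with $s(i+1)=s_-$ has $s(i)>s_+$. For $i=0$, these two orbits also satisfy $e^{\nu t(0)}<n(s_-/k)^k$ and $e^{\nu t(0)}>n(s_+/k)^k$, respectively.

Let $S_i(\rho)$ be the value of $s$ at level $i$ on the orbit of height $\rho>i$. It is continuous in $\rho$. If $j<\rho\le j+1-\eta$, then $p^k=(1+O(\eta))F(j)e^{\nu t}/n$ down to level $j$. Integrating $p$ gives
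\[
S_j(\rho)=(1+O(\eta))\,\nu\,(\rho-j).
\]
So for small $\eta$, independent of $j$, the function $S_j$ takes all values of $J$ on $(j,j+1)$. By the previous paragraph and the intermediate value theorem, so do $S_{j-1},\dots,S_1$ in turn. One more step gives \eqref{cover} with $I=\delta^{k+1}nk^{-k}[s_-^k,s_+^k]$.
\end{proof}

\subsection{A convex example for the Laplacian in dimension three}

\begin{proof}[Proof of the second assertion of Theorem \ref{T2}]
Let $\eta>0$ be small. Put $\eta_j=2^{-j}\eta$, $\Lambda_0=1$ and $\Lambda_j=\Lambda_{j-1}/\eta_j^2$. Choose a smooth convex $F$ with $F(0)=1$, $F'=\eta$ on $[0,1]$, and $F'=\Lambda_j$ on $[j+\eta_j,j+1]$ for $j\ge1$.

Then $F(j)\le3\Lambda_{j-1}$ for $j\ge1$. Hence $F\le4F'$ on $[2,\infty)$, and (F) holds. Moreover,
\[
F(u)=\Lambda_j\big(u-j+O(\eta_j)\big)\quad\text{on }[j,j+1],\quad j\ge1 .
\]
Here and below, the implied constants are absolute.

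Let $U$ be a decreasing solution of $U_{rr}+\frac2rU_r+F(U)=0$. Let $r_j$ be the radius at which $U=j$, and put $s_j=-r_jU_r(r_j)$. With $\varrho=\Lambda_j^{1/2}r$, the function $W=\varrho\,(U-j)$ satisfies
\[
W_{\varrho\varrho}+W=O(\eta_j\varrho)\qquad\text{while } j\le U\le j+1 .
\]

Suppose that $r_{j+1}\le4\Lambda_{j+1}^{-1/2}$ and $s_{j+1}\in[\frac15,\frac45]$. At $r=r_{j+1}$ we have $W=\varrho=O(\eta_j)$ and $W_\varrho=1-s_{j+1}$. Hence $W=(1-s_{j+1})\sin\varrho+O(\eta_j)$ in $C^1$ up to the first zero of $W$, and this zero is $\pi+O(\eta_j)$. At that point $s_j=-W_\varrho$. Therefore
\begin{equation}\label{refl}
r_j\le4\Lambda_j^{-1/2},\qquad s_j=1-s_{j+1}+O(\eta_j).
\end{equation}

For the regular solutions of height $\rho=j+\frac13$ and $\rho=j+\frac23$, the same argument started at $\varrho=0$ gives $r_j\le4\Lambda_j^{-1/2}$ and $s_j=\rho-j+O(\eta_j)$. We iterate \eqref{refl} and use $\sum_j\eta_j=O(\eta)$. Both solutions have $r_1=O(\eta)$. One of them has $s_1=\frac13+O(\eta)$, and the other has $s_1=\frac23+O(\eta)$.

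Finally, $F=1+O(\eta)$ on $[0,1]$. So $rU=(1-s_1)r-r^3/6+O(\eta)$ in $C^1$ on $[r_1,r_0]$, and $\lambda=r_0^2=6(1-s_1)+O(\eta)$. The two values of $\lambda$ are $2+O(\eta)$ and $4+O(\eta)$. This proves \eqref{cover} with $I=[\frac52,\frac72]$.
\end{proof}

\section{Asymptotics of the singular solution in all dimensions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
\textit{Step 1. An asymptotically autonomous system.} Put $\ell=F^{1/k}\cF/k$. Then
\[
d\ell/du=\omega/k,\qquad F'/F=(1+\omega)/\ell .
\]
Let $X=p/\ell(u)$ and $\tau=k\ln\cF(u)$. Then $\tau'=X$, and $\tau\to-\infty$ as $u\to\infty$. Regarding $\omega$ as a function of $\tau$, we obtain from \eqref{py}
\begin{equation}\label{LV}
k\frac{dX}{d\tau}=y-1+\omega X,\qquad \frac{dy}{d\tau}=y\Big(\frac{n-y}X-1-\omega\Big).
\end{equation}
We also have
\begin{equation}\label{back}
e^{\nu t}=y\,(X/k)^k\,\cF(u)^k .
\end{equation}

\textit{Step 2. Every singular solution satisfies $(X,y)\to(\nu,1)$.} Lemma \ref{upper}, applied to $2\ell$, gives $kX\le2M$ at high levels. Let $v$ be large and put $v_1=v+4M\ell(v)$. Since $\omega\to0$, we have $\ell=(1+o(1))\ell(v)$ on $[v,v_1]$. Hence $kp(v_1)\le3M\ell(v)$ and $F(v_1)\le CF(v)$. Lemma \ref{lower} now gives $y^{1/k}X\ge c>0$ at level $v$. Thus $(X,y)$ stays in a compact subset of $(0,\infty)^2$ as $\tau\to-\infty$.

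Any sequence of translates $(X,y)(\cdot+\tau_j)$ with $\tau_j\to-\infty$ has a subsequence converging locally uniformly to an entire solution of \eqref{LV} with $\omega=0$. This solution lies in the same compact set. Along it, the function $E=k(X-\nu\ln X)+y-\ln y$ satisfies
\[
dE/d\tau=-(y-1)^2/X .
\]
By LaSalle's principle, the solution tends to $(\nu,1)$ at both ends. Hence $E$ is constant, and the solution is the equilibrium. This proves the claim.

\textit{Step 3. Uniqueness and the remainder.} The vector $\mathbf e=(X-\nu,\,y-1)^{\mathsf T}$ satisfies, as $\tau\to-\infty$,
\[
\frac{d\mathbf e}{d\tau}=(\mathbf A+o(1))\,\mathbf e+\omega\,\mathbf b,\qquad
\mathbf A=\begin{pmatrix}0&1/k\\-1/\nu&-1/\nu\end{pmatrix},\qquad
\mathbf b=\begin{pmatrix}\nu/k\\-1\end{pmatrix}.
\]
The eigenvalues of $\mathbf A$ have negative real parts. So near $-\infty$, the propagator of any matrix $\mathbf A+o(1)$ over a time $s\ge0$ is bounded by $Ce^{-\kappa s}$, for some $\kappa>0$.

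The difference of the vectors $\mathbf e$ of two singular solutions solves a homogeneous system of this type and is bounded at $-\infty$. It therefore vanishes. By \eqref{back} the two solutions coincide, and Theorem \ref{T1}(a) gives the convergence of the regular solutions.

Variation of constants yields
\[
|\mathbf e(\tau)|\le C\int_0^\infty e^{-\kappa s}|\omega(\tau-s)|\,ds .
\]
By \eqref{back}, $1+R=(\nu/X)^k/y$, and \eqref{asym} follows.

The additional hypothesis says that $\omega(\tau-s)/\omega(\tau)\to1$ locally uniformly in $s$, because $du/d\tau=-\ell\sim-F/F'$. It implies $|\omega(\tau-s)|\le Ce^{\kappa s/2}|\omega(\tau)|$ for $s\ge0$, so $\mathbf e=O(\omega)$. Thus $d\mathbf e/d\tau=\mathbf A\mathbf e+\omega(\mathbf b+o(1))$. By variation of constants and dominated convergence,
\[
\mathbf e=-\omega\,\mathbf A^{-1}\mathbf b+o(\omega)=(0,-\nu\omega)^{\mathsf T}+o(\omega).
\]
Hence $R=(\nu+o(1))\omega$.
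\end{proof}

\begin{rem}\label{compare}
Let $f=\ln F\in C^2$ and $g=f^{-1}$. The assumptions of \cite{DSS} imply $g''/g'\to0$; see \cite[Section 2.1]{DSS}. Equivalently, $(1/f')'\to0$. This gives $1/f'=o(u)$, and hence (F). A change of variable and an integration by parts give
\[
\omega(u)=\int_0^\infty e^{-s/k}\,\frac{g''(f(u)+s)}{g'(f(u))}\,ds\longrightarrow0 .
\]
Suppose moreover that $(g''/g')(\sigma+s)\sim(g''/g')(\sigma)$ as $\sigma\to\infty$, locally uniformly in $s$, as is the case for $F=\exp(e^u)$. Then $\omega\sim k\,(g''/g')\circ f$, and Theorem \ref{T3} reads
\[
u^*(r)=\cF^{-1}\Big(\frac k\theta\Big(\frac{\lambda^*r^\theta}\delta\Big)^{1/k}\Big)-(k\nu+o(1))\,g''\big(f(u^*(r))\big).
\]
\end{rem}

\section{Intersection points and bifurcation diagrams}\label{S6}

\subsection{Oscillation. Case $k<4\nu$ ($d<2k+8$)}
Put $\xi=z/p$ and $W=e^tp^{k+1}$. By \eqref{py} and \eqref{lin},
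\begin{equation}\label{SL}
(kW\xi')'+\nu yW\xi=0,\qquad (k+1)yW=kW'+W .
\end{equation}

\begin{lem}\label{osc}
Let $k<4\nu$. Along any singular solution, every nontrivial solution $\xi$ of \eqref{SL} has infinitely many zeros.
\end{lem}

\begin{proof}
Suppose that $\xi$ has no zero on $(-\infty,T]$. By Picone's identity, $\int W(k\varphi'^2-\nu y\varphi^2)\,dt\ge0$ for all Lipschitz $\varphi$ with compact support in $(-\infty,T]$ and $\varphi(T)=0$. Inserting the second identity of \eqref{SL} and integrating by parts, we get
\begin{equation}\label{Q}
\int_{-\infty}^TW\Big(k\varphi'^2+\frac{2k\nu}{k+1}\varphi\varphi'-\frac\nu{k+1}\varphi^2\Big)dt\ge0 .
\end{equation}
By \eqref{small}, $q\to0$ as $t\to-\infty$. So $u$ and $p$ grow subexponentially, and $W$ is integrable at $-\infty$. By a cutoff, \eqref{Q} extends to functions $\varphi$ that are constant near $-\infty$.

The number $c=\nu(1+2ka)/(k+1)-ka^2$ equals $\nu-k/4>0$ when $a=1/2$. Fix $a>1/2$ with $c>0$. For $S<T-1$, take $\varphi=e^{-a\max(t,S)}$ on $(-\infty,T-1]$, and let $\varphi$ decrease linearly to zero on $[T-1,T]$. Then \eqref{Q} bounds
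\[
c\int_S^{T-1}e^{(1-2a)t}p^{k+1}\,dt
\]
independently of $S$. Since $a>1/2$, H\"older's inequality gives $\int_{-\infty}^{T-1}p\,dt<\infty$. So $u$ is bounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Let $(t_\rho,p_\rho)$ and $(t^*,p^*)$ be the states of the regular and singular orbits. For $0\le v<\rho$, put
\[
\Delta(v,\rho)=(t_\rho-t^*)(v)+i\,(p_\rho-p^*)(v).
\]
This function is continuous. It never vanishes, because a state determines its orbit.

Let $\rho_j\to\infty$ be a sequence along which the regular solutions converge to $(\lambda^*,u^*)$. A subsequence of $\Delta(\cdot,\rho_j)/|\Delta(0,\rho_j)|$ converges locally uniformly to a nontrivial solution of the linearization of \eqref{level}. The real part of the limit solves \eqref{SL}, so it has infinitely many simple zeros by Lemma \ref{osc}. Hence the number $N(\rho)$ of zeros of $\operatorname{Re}\Delta(\cdot,\rho)$ in $(0,\rho)$ is unbounded as $\rho\to\infty$.

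As $v\uparrow\rho$ we have $t_\rho(v)\to-\infty$, locally uniformly in $\rho$. So there is a continuous argument $\Theta(v,\rho)$ of $\Delta$ that lies in $(\pi/2,3\pi/2)$ for $v$ near $\rho$. By \eqref{level},
\[
-\partial_v\operatorname{Re}\Delta=1/p_\rho-1/p^*,
\]
and this has the sign opposite to that of $\operatorname{Im}\Delta$. Thus, as $v$ decreases, $\Delta$ always crosses the imaginary axis counterclockwise. It follows that $\Theta(0,\rho)\ge\pi N(\rho)$.

So $\Theta(0,\cdot)$ is continuous and unbounded above as $\rho\to\infty$. Since $\lambda(\rho)-\lambda^*$ has the sign of $\cos\Theta(0,\rho)$, it changes sign infinitely often.
\end{proof}

\subsection{Separation. Case $k\ge4\nu$ ($d\ge2k+8$)}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
\textit{Step 1. On every regular orbit, $y>1$.} Log-convexity gives $x'\le x(y-1)/k$. Put $e_1=y-1$ and $e_2=1+2\nu-y-2x$. Both tend to $\nu$ as $t\to-\infty$. By \eqref{py},
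\[
e_1'=\frac y2(e_2-e_1),\qquad e_2'\ge-\frac y2e_2+\Big(\frac y2-\frac{2x}k\Big)e_1 .
\]
While $e_1$ and $e_2$ are positive, we have $y>1$ and $x<\nu\le k/4$. Hence $e_i'\ge-ye_i/2$ for $i=1,2$, and neither function can vanish.

\textit{Step 2. The regular orbits are ordered.} Consider two regular orbits of heights $\rho_1>\rho_2$. At levels $v<\rho_2$, put
\[
\Delta=t_1-t_2,\qquad D=\Delta/2-\ln(p_1/p_2).
\]
As $v\uparrow\rho_2$ we have $\Delta\to\infty$ and $D=(\nu/k-1/2)\,t_2+O(1)\to\infty$. Suppose that $\Delta$ or $D$ vanishes somewhere, and consider the highest level at which this happens. Let a dot denote $-d/dv$. The function that vanishes has nonpositive dot-derivative at this level.

If $\Delta=0$, then $D\ge0$ gives $p_1\le p_2$. Equality is impossible because the orbits are distinct. So $\dot\Delta=1/p_1-1/p_2>0$, a contradiction.

If $D=0<\Delta$, then $p_1=p_2e^{\Delta/2}$ and $y_2=y_1e^{(k/2-\nu)\Delta}$. By \eqref{level} and Step 1,
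\begin{align*}
kp_2\dot D&=y_1\big(e^{(k/2-\nu)\Delta}-e^{-\Delta/2}\big)-\Big(\frac k2+1\Big)\big(1-e^{-\Delta/2}\big)\\
&\ge e^{(k/2-\nu)\Delta}-1-\frac k2\big(1-e^{-\Delta/2}\big)>\Big(\frac k4-\nu\Big)\Delta\ge0,
\end{align*}
again a contradiction.

Therefore $t_\rho(v)$ is strictly increasing in $\rho$ at every level $v\ge0$. This is the asserted monotonicity of $\lambda(\rho)$ and $U_\rho$. It also shows that all the limits in Theorem \ref{T1}(a) coincide. Their common orbit satisfies $t^*(v)\ge t_{\rho+1}(v)>t_\rho(v)$, so it meets no $U_\rho$.
\end{proof}

\subsection*{Open problems}
\begin{itemize}
\item[(i)] For $\nu\le1$, find the least $P_0$ such that $\liminf uF'/F>P_0$ implies uniqueness. The value in Remark \ref{power} is not optimized.
\item[(ii)] Decide whether log-convexity of $F$ restores uniqueness throughout the range $2k<d<4k$.
\item[(iii)] Find the uniqueness threshold for $-1<\beta<0$, which includes the $m$-Laplacian with $1<m<2$. Proposition \ref{key} uses $\beta\ge0$.
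\end{itemize}

\end{document}
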